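\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[super]{natbib}
\setcitestyle{citesep={, }}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}
\title{Fisher zeros and edge boundary conditions in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
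  Liu, Sinclair and Srivastava proved that, on graphs of bounded degree
  with arbitrary pinned vertices, the partition function of the
  zero-field Ising model does not vanish in a complex neighborhood of
  the correlation decay interval.  We give a short, self-contained proof
  of this theorem.  Boundary spins are placed on edges, and a single
  induction shows that flipping one of them rotates the partition
  function through a small angle.  The one estimate required comes from
  multiplying out a product of two complex numbers.  The proof uses no
  self-avoiding walk tree, no potential function and no complex
  analysis, and it yields an explicit zero-free region.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph.  A \emph{configuration} of the Ising
model on $G$ is an assignment $\sigma\colon V\to\{+,-\}$ of \emph{spins}
to the vertices, and an edge is \emph{cut} by $\sigma$ if its endpoints
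receive different spins.  At zero field, the \emph{partition function}
with interaction parameter $\beta$ is
\begin{equation}
  Z_G(\beta) := \sum_{\sigma\colon V\to\{+,-\}}
  \beta^{\,\#\{\text{edges cut by }\sigma\}}.
  \label{eq:Z}
\end{equation}
We allow some vertices of $G$ to be \emph{pinned} to prescribed spins, in
which case the sum runs only over configurations that respect the
pinning.  The model is ferromagnetic for $0<\beta<1$ and
anti-ferromagnetic for $\beta>1$.  The complex roots of the polynomial
$Z_G$ are called \emph{Fisher zeros}.\cite{Fisher}

\paragraph{Zeros and phase transitions.}
A phase transition can be detected in two ways: through correlations
that persist over long distances, or through complex zeros of the
partition function that approach the real axis as the graph
grows.\cite{YangLee}  When neither occurs, each viewpoint supplies a
deterministic algorithm for approximating $Z_G$.  The first leads to the
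method of Weitz,\cite{Weitz,ZLB} and the second to that of
Barvinok\cite{Barvinok} and Patel and Regts.\cite{PatelRegts}  For
graphs of maximum degree $\Delta$, correlations decay in the following
range of parameters.

\begin{definition}[\textbf{Correlation decay region}]
  For an integer $\Delta\ge 2$, put $d:=\Delta-1$ and
  \[
    B := \Bigl(\frac{\Delta-2}{\Delta},\frac{\Delta}{\Delta-2}\Bigr)
    = \Bigl\{\beta>0 : \frac{\abs{1-\beta}}{1+\beta}<\frac1d\Bigr\},
  \]
  where the right endpoint is $\infty$ if $\Delta=2$.  (For $\Delta=1$
  the interval would be empty.)
\end{definition}

Liu, Sinclair and Srivastava\cite{LSS} showed that Fisher zeros do not
approach any point of $B$.  The purpose of this paper is to give a
simpler proof of their theorem.

\begin{theorem}
  \label{thm:main}
  Let $\Delta\ge2$ and $\beta\in B$.  There is a $\delta>0$, depending
  only on $\Delta$ and $\beta$, such that $Z_G(\beta')\ne0$ for every
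  $\beta'\in\C$ with $\abs{\beta'-\beta}<\delta$ and every graph $G$ of
  maximum degree at most $\Delta$, with any set of vertices pinned to
  any spins.
\end{theorem}

\begin{remarks}
  {\bf (1)}\ \ By compactness, one value of $\delta$ serves for all
  $\beta$ in a closed bounded subinterval of $B$.  This is the form in
  which the theorem gives the approximation algorithm of
  Ref.~\citenum{LSS}.
  \par\smallskip\noindent
  {\bf (2)}\ \ The proof is quantitative.  At a real point with
  $\frac{\abs{1-\beta}}{1+\beta}\le\frac{1-\eps}{d}$, the zero-free
  region has angular width at least of order $\eps^{3/2}/d$; see
  Corollary~\ref{cor:explicit}.
\end{remarks}

\paragraph{Discussion.}
The original proof\cite{LSS} passes to Weitz's tree of self-avoiding
walks, rewrites the tree recurrence in logarithmic coordinates, and
builds an invariant set for it through a chain of approximations by
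rectangles.  Simpler and more general arguments were later found by the
same authors\cite{LSS2} and, independently, by Shao and
Sun.\cite{ShaoSun}  Both retain three stages: a reduction to the tree
recurrence, a contraction estimate on the real line in terms of a
potential function, and a perturbation of that estimate into the complex
plane.  Here the first stage is replaced by the identity obtained on
summing over the spin of one vertex.  The other two are replaced by one
inequality, Lemma~\ref{lem:angle}, which is proved directly at complex
$\beta$ and treats $\beta<1$, $\beta=1$ and $\beta>1$ alike.

Several ingredients have earlier sources.  Induction on the angles
between pinned partition functions is Barvinok's method\cite{Barvinok}
(see also Ref.~\citenum{BDPR}).  The argument closest to ours is that of
Barvinok and Barvinok,\cite{BB} who also avoid trees and flip one edge
at a time.  They bound the resulting rotation by integrating a
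derivative of $\log Z$, and with a uniform interaction they cover the
proper subinterval $\abs{\log\beta}<2/\Delta$ of $B$.  Two changes take
us to the threshold.  Our induction hypothesis concerns a single edge,
so that only the $d$ other edges at a vertex have to be paid for.  Also,
we compute the rotation exactly, which replaces their factor
$\frac12\abs{\log\beta}$ per edge by $\frac{\abs{1-\beta}}{1+\beta}$.
Placing boundary spins on edges is a device of Goldberg, Martin and
Paterson\cite{GMP} from the study of spatial mixing.  Changing the edges
at a vertex one by one is also the idea behind Weitz's tree,\cite{Weitz}
although we never need to construct that tree.

Invariant sectors for the Ising tree recurrence were used by Peters and
Regts\cite{PetersRegts} for real $\beta$ and a complex field.  For
complex $\beta$, Galanis, Goldberg and Herrera-Poyatos\cite{GGH} used
the recurrence to obtain the zero-free disk
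$\bigl|\frac{1-\beta}{1+\beta}\bigr|\le\tan\frac{\pi}{4d}$, and Patel,
Regts and Stam\cite{PRS} obtained the radius $(1-o(1))/d$ as
$d\to\infty$.  These disks do not cover $B$ when $\Delta\ge3$.  Most
recently, Shao and Shi\cite{ShaoShi} derived zero-freeness for the Potts
model from coupling independence, by an induction over separating
shells.  None of the results mentioned here is used below.

\section{Outline of proof}
\label{sec:outline}

Fix a graph $G=(V,E)$ of maximum degree at most $\Delta=d+1\ge 2$.  For
$U\subseteq V$, let $\partial U$ be the set of edges with exactly one
endpoint in $U$.  A \emph{boundary condition} for $U$ is a map
$\tau\colon\partial U\to\{+,-\}$.  We regard $\tau(e)$ as the spin at
the outer end of $e$; two edges may carry different spins even if they
lead to the same outside vertex.  Define
\[
  Z_U(\tau) := \sum_{\sigma\colon U\to\{+,-\}}\beta^{\,c(\sigma,\tau)},
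\]
where $c(\sigma,\tau)$ counts the edges with one or both endpoints in
$U$ whose two ends have different spins.  In particular $Z_\emptyset=1$.

For non-zero $X,Y\in\C$, let $\angle(X,Y)\in[0,\pi]$ be the angle
between them as vectors in the plane.  We will show that flipping one
boundary spin rotates $Z_U$ by at most a fixed angle $\theta$.  The
reason is that, if the flipped edge enters $U$ at $v$, then the spin of
$v$ acts on the rest of the system through at most $d$ other edges.
Inductively these account for an angle of at most $d\theta$, and
crossing the flipped edge shrinks this angle by roughly the factor
\[
  \kappa(\beta) := \frac{\bigl|1-\abs{\beta}^2\bigr|}{\abs{1+\beta}^2}.
\]
For $\beta>0$ we have $\kappa(\beta)=\frac{\abs{1-\beta}}{1+\beta}$,
which is less than $1/d$ exactly on $B$.  The precise statement is as
follows.

\begin{theorem}
  \label{thm:rotation}
  Let $0<\theta<\frac{\pi}{2d}$, and let $\beta\in\C$ satisfy
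  $\Re\beta>0$ and
  \begin{equation}
    \frac{\abs{\Im\beta}}{\Re\beta}+\kappa(\beta)\tan(d\theta)\le\theta.
    \label{eq:cond}
  \end{equation}
  Then, for every $U\subseteq V$ and all boundary conditions
  $\tau,\tau'$ for $U$,
  \begin{enumerate}[(a)]
  \item $Z_U(\tau)\ne0$;
  \item $\angle\bigl(Z_U(\tau),Z_U(\tau')\bigr)\le k\theta$ if $\tau$
    and $\tau'$ differ on $k$ edges.
  \end{enumerate}
\end{theorem}

The shrinking of angles is established in Section~\ref{sec:prelim}, and
the induction is carried out in Section~\ref{sec:proof}.  We first
deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\beta\in B$, so that $\Im\beta=0$ and $d\kappa(\beta)<1$.  Since
  $\tan(d\theta)/\theta\to d$ as $\theta\to0$, we can fix
  $\theta\in(0,\frac{\pi}{2d})$ for which \eqref{eq:cond} is strict.  By
  continuity, the hypotheses of Theorem~\ref{thm:rotation} then hold,
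  with this $\theta$, at every $\beta'$ in a disk about $\beta$ that
  does not depend on $G$.  Let $U$ be the set of unpinned vertices, and
  let $\tau$ give each edge of $\partial U$ the spin of its pinned
  endpoint.  At the parameter $\beta'$ we have
  $Z_G(\beta')=(\beta')^mZ_U(\tau)$, where $m$ is the number of edges
  joining oppositely pinned vertices.  This is non-zero by part~(a).
\end{proof}

\section{Preliminaries}
\label{sec:prelim}

Angles obey the triangle inequality, and
$\angle(X,Y)=\angle(X\overline{Y},1)$.  If $\Re w>0$, then
\begin{equation}
  \angle(w,1)\le\tan\angle(w,1)=\frac{\abs{\Im w}}{\Re w}.
  \label{eq:slope}
\end{equation}
The following lemma describes the effect of a single edge.

\begin{lemma}
  \label{lem:angle}
  Let $\Re\beta>0$, and let $X,Y\in\C$ be non-zero with
  $\angle(X,Y)\le\phi<\pi/2$.  Then $X+\beta Y$ and $\beta X+Y$ are
  non-zero, and
  \[
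    \angle(X+\beta Y,\;\beta X+Y)\le
    \frac{\abs{\Im\beta}}{\Re\beta}+\kappa(\beta)\tan\phi.
  \]
\end{lemma}

\begin{proof}
  Dividing by $Y$, we may assume that $Y=1$ and $X=x+iy$, where $x>0$
  and $\abs{y}\le x\tan\phi$.  The product
  $w:=(X+\beta)\overline{(\beta X+1)}
  =\beta+\overline{\beta}\abs{X}^2+X+\abs{\beta}^2\overline{X}$ has
  \begin{align*}
    \Re w&=(1+\abs{X}^2)\,\Re\beta+(1+\abs{\beta}^2)\,x,\\
    \Im w&=(1-\abs{X}^2)\,\Im\beta+(1-\abs{\beta}^2)\,y.
  \end{align*}
  Thus $\Re w\ge(1+\abs{X}^2)\Re\beta>0$, so both factors of $w$ are
  non-zero.  Since $1+\abs{X}^2\ge2x$, we also have
  $\Re w\ge\abs{1+\beta}^2x$.  Using the first of these bounds for the
  first term of $\Im w$ and the second for the second term gives
  \[
    \frac{\abs{\Im w}}{\Re w}\le
    \frac{\abs{\Im\beta}}{\Re\beta}+\kappa(\beta)\frac{\abs{y}}{x},
  \]
  and the claim follows from \eqref{eq:slope}.
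\end{proof}

\section{Proof of Theorem~\ref{thm:rotation}}
\label{sec:proof}

We use induction on $\abs{U}$, the case $U=\emptyset$ being trivial.
Let $v$ be any vertex of $U$ and put $W:=U\setminus\{v\}$.  Among the
edges at $v$, suppose that $q$ lead to $W$, that $a$ are boundary edges
with $\tau=-$, and that $b$ are boundary edges with $\tau=+$.  Then
$a+b+q\le\Delta$.  Let $\tau^+$ (respectively, $\tau^-$) be the boundary
condition for $W$ that equals $+$ (respectively, $-$) on the $q$ edges
from $v$ and agrees with $\tau$ on the rest of $\partial W$.  Summing
over the spin of $v$ gives
\begin{equation}
  Z_U(\tau)=\beta^aZ_W(\tau^+)+\beta^bZ_W(\tau^-).
  \label{eq:split}
\end{equation}
By the induction hypothesis, $Z_W(\tau^+)$ and $Z_W(\tau^-)$ are
non-zero and make an angle of at most $q\theta$.  Multiplication by
$\beta$ rotates a vector by at most $\theta$, by \eqref{eq:slope} and
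\eqref{eq:cond}.  Hence, for all integers $r,s\ge0$,
\begin{equation}
  \angle\bigl(\beta^rZ_W(\tau^+),\;\beta^sZ_W(\tau^-)\bigr)
  \le(r+s+q)\,\theta.
  \label{eq:budget}
\end{equation}

For part~(a), the two terms in \eqref{eq:split} are non-zero, and by
\eqref{eq:budget} the angle between them is at most
$\Delta\theta\le2d\theta<\pi$.  So they cannot cancel.

For part~(b), the triangle inequality lets us assume that $\tau$ and
$\tau'$ differ on just one edge $e$, say with $\tau(e)=+$ and
$\tau'(e)=-$.  Choose $v$ above to be the endpoint of $e$ in $U$, so
that $b\ge1$.  Passing from $\tau$ to $\tau'$ leaves $\tau^+$ and
$\tau^-$ unchanged and turns $(a,b)$ into $(a+1,b-1)$.  With
$X:=\beta^aZ_W(\tau^+)$ and $Y:=\beta^{b-1}Z_W(\tau^-)$,
eq.~\eqref{eq:split} therefore reads
\[
  Z_U(\tau)=X+\beta Y,\qquad Z_U(\tau')=\beta X+Y.
\]
By \eqref{eq:budget}, $\angle(X,Y)\le(a+b-1+q)\theta\le d\theta$.
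Lemma~\ref{lem:angle} with $\phi=d\theta$, together with
\eqref{eq:cond}, now gives
$\angle\bigl(Z_U(\tau),Z_U(\tau')\bigr)\le\theta$.  This completes the
induction.\qed

\medskip
Theorem~\ref{thm:main} is now fully proved.  A specific choice of
$\theta$ gives the explicit region promised in the introduction.

\begin{corollary}
  \label{cor:explicit}
  Let $0<\eps\le1$, and let $\beta\in\C$ satisfy $\Re\beta>0$,
  \[
    \kappa(\beta)\le\frac{1-\eps}{d}\qquad\text{and}\qquad
    \frac{\abs{\Im\beta}}{\Re\beta}\le\frac{\eps^{3/2}}{2d}.
  \]
  Then $Z_G(\beta)\ne0$ for every graph $G$ of maximum degree at most
  $d+1$, with any pinning.
\end{corollary}

\begin{proof}
  Take $\theta=\sqrt{\eps}/d$.  From $\sin t\le t$ and
  $\cos t\ge1-t^2/2$ we get $\tan(d\theta)\le d\theta/(1-\eps/2)$.  As
  $1-\eps\le(1-\eps/2)^2$, the left side of \eqref{eq:cond} is at most
  $(\eps/2)\theta+(1-\eps/2)\theta=\theta$.  Now apply
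  Theorem~\ref{thm:rotation}(a) as in the proof of
  Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  The same induction applies if each edge $e$ has its own parameter
  $\beta_e$, provided that all of them satisfy the hypotheses of
  Theorem~\ref{thm:rotation} with a common $\theta$.  The powers of
  $\beta$ in \eqref{eq:split} become products, and
  Lemma~\ref{lem:angle} is applied to the parameter of the flipped edge.
  Arbitrary positive vertex fields may be added too, since they multiply
  the terms of \eqref{eq:split} by positive numbers and so change no
  angles.
\end{remark}

\end{document}
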